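\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\ModI}{\Mod^{\fI}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cHom}{\mathcal{H}om}
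\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\IC}{\mathrm{I}\bC}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\potimes}{\overset{+}{\otimes}}
\newcommand{\dotimes}{\otimes^{\mathbb{L}}}
\newcommand{\pD}{{}^pD}

\title{A short proof of the Riemann--Hilbert correspondence\\ for irregular perverse sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuwagaki described holonomic $\cD$-modules by irregular constructible sheaves, which are graded modules over a finite Novikov ring. We give a short proof of the derived equivalence, and of the identification of holonomic modules with irregular perverse sheaves. The statement needs one correction: complexes on which the Novikov variable is invertible must be set to zero. We show that otherwise no equivalence exists, already on $\bP^1$. The proof rests on an exact functor that embeds all torsion complexes, constructible or not, into enhanced ind-sheaves.
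\end{abstract}

\section{Introduction}
On a complex manifold $X$, the solution functor identifies regular holonomic complexes with $\bC$-constructible complexes (Kashiwara \cite{Kas84}, Mebkhout \cite{Meb}), and single modules with perverse sheaves \cite{BBD}. For irregular singularities, the growth of solutions must be recorded too. D'Agnolo and Kashiwara did this by combining ind-sheaves, Tamarkin's extra variable \cite{Tam}, and the structure theory of meromorphic connections \cite{Ked11,Moc11,Sab}:

\begin{theorem}[\cite{DK}]\label{DKintro}
The enhanced solution functor $\Sol^E\colon D^b_{\hol}(\cD_X)^{\op}\to E^b_{\bR\text{-}c}(\IC_X)$, with values in $\bR$-constructible enhanced ind-sheaves, is fully faithful.
\end{theorem}

Perversity in this setting is studied in \cite{DK2}. The image of $\Sol^E$ was determined by Mochizuki \cite{Moc16} in terms of curves, and by Ito \cite{Ito} in terms of stratifications.

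Kuwagaki \cite{Kuw} proposed a target made of graded sheaves over the ring $\Lambda:=\bC[\bR_{\geq0}]=\bigoplus_{a\geq 0}\bC T^a$. He defined an abelian category $\ModI(\Lambda_X)$ and a full subcategory $D^b_{ic}(\Lambda_X)$ of its derived category. The cohomologies of its objects are built, on strata and sectors, from rank one modules $\Lambda^\phi$. His main results \cite[Theorems 1.2 and 1.4]{Kuw} say that $D^b_{ic}(\Lambda_X)$ is equivalent to $D^b_{\hol}(\cD_X)$, and that the usual support conditions cut out the holonomic modules.

Our aim is a short proof of these results. We cannot prove them exactly as stated in \cite{Kuw}, because in that form they are false:

\begin{proposition}\label{false}
For $X=\bP^1$, there is no $\bC$-linear equivalence commuting with shifts, covariant or contravariant, between $D^b_{\hol}(\cD_X)$ and $D^b_{ic}(\Lambda_X)$.
\end{proposition}

The cause is the modules on which $T$ is invertible. They correspond to sheaves on $X\times\bR$ that are constant along $\bR$. So they vanish as enhanced sheaves, but not in $\ModI(\Lambda_X)$. One can divide by them or, equivalently, tensor with $Q:=\bC[\bR]/\Lambda$. Let $D^b_{ic}(Q_X)$ be the category obtained from Kuwagaki's definition by replacing $\Lambda^\phi$ with $Q\otimes_\Lambda\Lambda^\phi$ and changing nothing else.

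\begin{theorem}\label{main}
Let $X$ be a complex manifold.
\begin{enumerate}
\item The category $D^b_{ic}(Q_X)$ is triangulated, and there is an exact equivalence
\[
\Sol^\Lambda\colon D^b_{\hol}(\cD_X)^{\op}\xrightarrow{\simeq}D^b_{ic}(Q_X).
\]
\item These categories carry a tensor product, an internal hom, a duality $\bD$, the functors $f^{-1}$ and $f^!$, and proper push-forwards.
\item In the quotient of $D^b(\ModI(\Lambda_X))$ by the complexes on which $T$ is invertible, take the full triangulated subcategory generated by the objects of $D^b_{ic}(\Lambda_X)$. The functor $Q\dotimes_\Lambda(-)$ identifies it with $D^b_{ic}(Q_X)$.
\end{enumerate}
\end{theorem}

Composing with $\bD$ gives a covariant equivalence. As in \cite{Kuw}, we define $\pD^{\leq0}_{ic}$ and $\pD^{\geq0}_{ic}$ by the respective conditions
\begin{equation}\label{perv}
\dim\supp H^j(V)\leq -j\ \text{ for all }j,\qquad \dim\supp H^j(\bD V)\leq -j\ \text{ for all }j.
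\end{equation}

\begin{theorem}\label{mainperv}
The pair $(\pD^{\leq0}_{ic},\pD^{\geq0}_{ic})$ is a t-structure on $D^b_{ic}(Q_X)$, and $\Sol^\Lambda$ is an anti-equivalence from holonomic $\cD_X$-modules onto its heart.
\end{theorem}

We work with analytic $\cD$-modules and complex coefficients. The variants in \cite{Kuw} for algebraic varieties and for subfields of $\bC$ are not discussed.

The approach of \cite{Kuw} goes from enhanced ind-sheaves to ind-objects of $\ModI(\Lambda_X)$ by a right derived functor. It develops injectives, flats and six operations on spaces with boundary, studies kernels and extensions of irregular constructible sheaves, and treats full faithfulness and t-exactness by inductions on the singular locus.

We go in the opposite direction, where the functor is exact and monoidal. One computation on the real line shows that it is fully faithful on \emph{all} torsion complexes (Theorem \ref{embedding}). After that only objects have to be matched. The triangulated structure, the operations and the t-structure are inherited from $\cD$-modules, so none of the preparations above is needed. The analytic inputs are the same as in \cite{Kuw}: the theorem of D'Agnolo--Kashiwara, the resolution of turning points, and the Stokes classification of good connections. We use no result of \cite{Kuw}, \cite{Ito} or \cite{Moc16}.

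Several ideas come from earlier work. Lemmas \ref{monoidal} and \ref{counit} are an elementary form of the known relation between Tamarkin's category and Novikov modules \cite{Kuw24,KZ,Sch}, for which \cite{Sch} also credits Vaintrob. It goes back to the $\gamma$-topology of \cite[\S3.5]{KS}; see also \cite{BP}. In \cite{Kuw24,KZ,Sch} the $T$-invertible modules are removed by completion, and the phenomenon behind Proposition \ref{false} can be seen in \cite[\S3]{Sch}. The reduction to good connections in Section 5 follows the pattern of \cite{Kuw,Ito}. The use of the reconstruction functor in Lemma \ref{local} follows \cite[\S12]{Moc16}.

Section 2 presents $\ModI(\Lambda_X)$ as a quotient category. Section 3 defines irregular constructibility and proves Proposition \ref{false}. Section 4 constructs the embedding. Theorems \ref{main} and \ref{mainperv} are proved in Sections 5 and 6.

\section{$\Lambda_X$-modules as a quotient category}
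In this section, we compute morphisms in the derived category of $\ModI(\Lambda_X)$. Manifolds are countable at infinity, and $d_X$ denotes the complex dimension.

\subsection{The category $\ModI(\Lambda_X)$}
A graded $\Lambda_X$-module $V$ is a functor $a\mapsto\Gr^aV$ from the ordered set $\bR$ to sheaves of vector spaces on $X$. Its transition maps are written $T^c\colon\Gr^aV\to\Gr^{a+c}V$. These modules form an abelian category $\Mod^0(\Lambda_X)$. We put $\Gr^a(V\la c\ra):=\Gr^{a+c}V$, so $T^c$ is a morphism $V\la-c\ra\to V$. For a locally closed subset $S$, we write $V_S:=V\otimes_\bC\bC_S$.

For an open subset $U$, the category $\ModI_{pre}(\Lambda_U)$ of \cite{Kuw} has the objects of $\Mod^0(\Lambda_U)$. Its morphisms are obtained by setting $T=1$:
\[
\Big(\bigoplus_{c}\Hom(V\la-c\ra,W)\Big)\otimes_\Lambda\bC=\varinjlim_c\Hom(V\la-c\ra,W).
\]
One stackifies with respect to the coverings that have a subcovering locally finite in $X$. Then $\ModI(\Lambda_X)$ is the category of global sections. Let $[\cdot]\colon\Mod^0(\Lambda_X)\to\ModI(\Lambda_X)$ be the canonical functor.

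\begin{definition}
A graded module $V$ is \emph{negligible} if for every compact $C\subset X$ there is $c$ such that $T^cV_x=0$ for all $x\in C$. A complex is negligible if its cohomologies are.
\end{definition}

\begin{lemma}
The category $\ModI(\Lambda_X)$ is the Serre quotient of $\Mod^0(\Lambda_X)$ by the negligible modules.
\end{lemma}
\begin{proof}
If $T^c$ kills the kernel and cokernel of a morphism, then that morphism has an inverse up to $T^{2c}$. Hence $\ModI_{pre}(\Lambda_U)$ is the Serre quotient by the modules killed by some $T^c$. These categories are abelian with exact restriction functors, and stackification preserves this. So $[\cdot]$ is exact, and its kernel consists of the negligible modules. It induces a faithful exact functor on the Serre quotient.

Below, $\{U_i\}$ and $\{U_i'\}$ are sufficiently fine locally finite open coverings with $\overline{U_i'}\subset U_i$. A morphism $u\colon[V]\to[W]$ is given on $U_i$ by some $u_i\colon V\la-c_i\ra|_{U_i}\to W|_{U_i}$. Put
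\[
P:=\bigoplus_iV\la-c_i\ra_{U_i'},\qquad p:=\sum_i T^{c_i}\colon P\to V,\qquad q:=\sum_i u_i\colon P\to W.
\]
Then $u[p]=[q]$. In the Serre quotient, $p$ is an epimorphism, and $q$ vanishes on $\ker p$ by faithfulness. So $u$ comes from the quotient.

Finally, an object given on $U_i$ by $V_i$ is a quotient of $[\bigoplus_i(V_i)_{U_i'}]$. Hence every object is the cokernel of a morphism between objects of the image, and lies in the image itself.
\end{proof}

From now on we omit the brackets.

\subsection{The derived category}
By \cite[Theorem 3.2]{Miy}, the bounded derived category of a Serre quotient is the corresponding Verdier quotient. Thus $D^b(\ModI(\Lambda_X))$ is the quotient of $D^b(\Mod^0(\Lambda_X))$ by the negligible complexes. We write $\Hom_\fI$ and $\Hom_0$ for morphisms in these two categories.

We call a union $O=\bigsqcup_kO_k$ of open sets \emph{scattered} if the closures $\overline{O_k}$ are compact, disjoint and locally finite. One can always write
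\begin{equation}\label{two}
X=O\cup O'\quad\text{with $O$, $O'$ and $O\cap O'$ scattered.}
\end{equation}
Indeed, choose a proper continuous function $h\colon X\to[0,\infty)$, and take the unions of the sets $\{|h-k|<2/3\}$ over even and over odd integers $k$.

\begin{lemma}\label{hom}
For bounded complexes $V,W$ and a scattered $O=\bigsqcup_k O_k$, we have
\[
\Hom_\fI(V_O,W)=\prod_k\varinjlim_c\Hom_0(V_{O_k}\la-c\ra,W).
\]
\end{lemma}
\begin{proof}
Let $s\colon V'\to V_O$ have a negligible cone $N$. A single power of $T$ kills the cohomologies of $N_{O_k}$. By induction on the number of nonzero cohomologies, some $T^{c_k}$ acts as zero on $N_{O_k}$ in $D^b(\Mod^0(\Lambda_X))$. Therefore
\[
\bigoplus_kT^{c_k}\colon\bigoplus_kV_{O_k}\la-c_k\ra\to V_O
\]
factors through $s$. Morphisms of this form have negligible cones, so they suffice as denominators in the calculus of fractions. Taking the colimit over the families $(c_k)$ gives the formula.
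\end{proof}

\subsection{Torsion complexes}
Put $L:=\bC[\bR]$ and $Q:=L/\Lambda$. A complex $V$ is \emph{torsion} if $L\otimes_\Lambda V$ is acyclic, that is, if $\varinjlim_a\Gr^aV$ is acyclic. Negligible complexes are torsion. Let $D^b_{\tor}(\Lambda_X)$ be the full subcategory of torsion complexes in $D^b(\ModI(\Lambda_X))$.

Graded modules without $T$-torsion are flat, so $\dotimes_\Lambda$ preserves boundedness. The functors $\dotimes_\Lambda$, $(\cdot)_S$ and $f^{-1}$ preserve negligible complexes and torsion complexes. The same holds for $Rf_*$ when $f$ is proper, by base change and because cohomology on a compact fiber commutes with filtered colimits. So these functors, and the adjunction between $f^{-1}$ and $Rf_*$, pass to $D^b(\ModI)$ and to $D^b_{\tor}$.

We set $V\star W:=V\dotimes_\Lambda W[-1]$. For every $V$ there is an exact triangle
\begin{equation}\label{triangle}
Q_X\star V\to V\to L\otimes_\Lambda V\xrightarrow{[1]}
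\end{equation}
whose first term is torsion. Hence $Q_X$ is the unit for $\star$ on torsion complexes. Moreover $Q_X\star(-)$ kills the complexes on which $T$ is invertible. By (\ref{triangle}), it induces an equivalence
\begin{equation}\label{quotient}
D^b(\ModI(\Lambda_X))/\{T\text{-invertible complexes}\}\xrightarrow{\simeq}D^b_{\tor}(\Lambda_X),
\end{equation}
with inverse induced by the inclusion.

\section{Irregular constructibility}
In this section, we define $D^b_{ic}(\Lambda_X)$ and $D^b_{ic}(Q_X)$ together and compare them.

\subsection{The sheaves $\Lambda^\phi$ and $Q^\phi$}
For a continuous function $\phi$ on a locally closed subset $S$, define graded modules by
\[
\Gr^a\Lambda^\phi_S:=\bC_{\{x\in S\,\mid\,\Re\phi(x)>-a\}},\qquad \Gr^aQ^\phi_S:=\bC_{\{x\in S\,\mid\,\Re\phi(x)\leq-a\}},
\]
with the natural transition maps. The exact sequence $0\to\Lambda^\phi_S\to L_S\to Q^\phi_S\to0$ shows that $Q^\phi_S\simeq Q\dotimes_\Lambda\Lambda^\phi_S$.

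\begin{lemma}\label{matrix}
Let $\Omega$ be open and relatively compact. Then $\Hom_\fI(Q^\phi_\Omega,Q^\psi_\Omega)$ is the space of locally constant functions $g$ on $\Omega$ such that $\Re(\phi-\psi)$ is bounded above on $\{g\neq0\}$.
\end{lemma}
\begin{proof}
In very negative degrees, a morphism $Q^\phi_\Omega\la-c\ra\to Q^\psi_\Omega$ acts on the stalk at $x$ by one scalar $g(x)$, which is locally constant in $x$. It determines the morphism, since the transition maps are surjective. A given $g$ defines a morphism exactly when $\Re\phi-c\leq\Re\psi$ on $\{g\neq0\}$. Now apply Lemma \ref{hom}.
\end{proof}

The same computation gives $\cHom_\Lambda(Q,Q^\phi)=\Lambda^\phi$ on the domain of $\phi$.

\subsection{Definition}
Let $D$ be a normal crossing divisor in a complex manifold $Y$, with real blow-up $\varpi\colon\widetilde Y\to Y$. Take coordinates at $y\in Y$ with $D=\{z_1\cdots z_l=0\}$. We use the following terms.
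\begin{itemize}
\item A \emph{ramification} at $y$ is a map $r$ that extracts roots of $z_1,\dots,z_l$.
\item A finite family $(\phi_i)$ in $\cO(*D)_y$ is \emph{good} if every $\phi_i$ and every $\phi_i-\phi_j$ is either holomorphic or a unit divided by a monomial in $z_1,\dots,z_l$.
\item A \emph{sectorial covering} at $y$ is a finite family of sectors $\Omega_\alpha=\widetilde\Omega_\alpha\setminus\varpi^{-1}(D)$, where the $\widetilde\Omega_\alpha\subset\widetilde Y$ are relatively compact open sets covering $\varpi^{-1}(y)$.
\end{itemize}
Stratifications are complex analytic and locally finite, with connected strata and the frontier condition. A \emph{local modification} of a stratum $S\subset X$ is a projective morphism $f\colon Y\to U$ from a manifold to an open subset of $X$ such that $D:=f^{-1}(\overline S\setminus S)$ is a normal crossing divisor and $f\colon Y\setminus D\to S\cap U$ is an isomorphism.

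\begin{definition}\label{def}
Let $R$ stand for $\Lambda$ or $Q$, and let $V$ be an object of $\ModI$.
\begin{enumerate}
\item On $(Y,D)$, we call $V$ a \emph{good irregular $R$-local system} if $V=V_{Y\setminus D}$ and the following holds at each $y\in Y$. After a ramification $r$, there are a good family $(\phi_i)$ and a sectorial covering such that $(r^{-1}V)_{\Omega_\alpha}\cong\bigoplus_iR^{\phi_i}_{\Omega_\alpha}$ for all $\alpha$.
\item We call $V$ an \emph{irregular $R$-local system on $S$} if $V=V_S$ and each point of $\overline S$ lies in the target of a local modification $f$ for which $f^{-1}V$ is good.
\item We call $V$ \emph{irregular $R$-constructible} if, for some stratification, every $V_S$ is an irregular $R$-local system. Its support is the closure of the union of the strata on which its rank is nonzero.
\end{enumerate}
The full subcategory $D^b_{ic}(R_X)\subset D^b(\ModI(\Lambda_X))$ consists of the complexes with irregular $R$-constructible cohomologies.
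\end{definition}

Looking at stalks, we see that $D^b_{ic}(Q_X)\subset D^b_{\tor}(\Lambda_X)$.

\begin{remark}
For $R=\Lambda$ this is the definition of \cite[\S5.3]{Kuw}, with two changes of notation. First, our $\Lambda^\phi$ differs from the one there by a module killed by all $T^c$ with $c>0$. Second, we extend by zero instead of restricting to a space with boundary. In both languages, an isomorphism over a relatively compact sector is given by a pair of graded morphisms on the sector whose composites equal some $T^c$.
\end{remark}

\subsection{Comparison of the two categories}
\begin{lemma}\label{compare}
The functor $Q\dotimes_\Lambda(-)$ maps $D^b_{ic}(\Lambda_X)$ to $D^b_{ic}(Q_X)$, commuting with each $H^j$ and preserving supports. Every object of $D^b_{ic}(Q_X)$ is a finite iterated extension of objects in the image.
\end{lemma}
\begin{proof}
The functor commutes with pull-backs and with $(\cdot)_S$, and takes $\Lambda^\phi$ to $Q^\phi$. Let $V$ be irregular $\Lambda$-constructible. Any compact subset of $X$ is covered by the images of finitely many of the sectors in Definition \ref{def}. So $H^{-1}(Q\dotimes_\Lambda V)$ is negligible, and $H^0(Q\dotimes_\Lambda V)$ is irregular $Q$-constructible with the same ranks as $V$. This gives the first claim.

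Let $W$ be an irregular $Q$-local system on $S$, and let $V$ be the extension by zero of $\cHom_\Lambda(Q,W|_S)$. This construction is $\Lambda$-linear, commutes with pull-back by local homeomorphisms to $S$, and takes $Q^\phi$ to $\Lambda^\phi$. Checking on sectors, we find that $V$ is an irregular $\Lambda$-local system and that the evaluation $Q\otimes_\Lambda V\to W$ is invertible in $\ModI(\Lambda_X)$. A general irregular $Q$-constructible sheaf $W$ has a finite filtration with quotients $\bigoplus_{d_S=k}W_S$, so the second claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{false}]
Put $\chi(A,B):=\sum_k(-1)^k\dim\Hom(A,B[k])$. We show that $\chi$ is symmetric on $D^b_{\hol}(\cD_X)$ but not on $D^b_{ic}(\Lambda_X)$.

Let $w$ be the coordinate on $\bC=\bP^1\setminus\{\infty\}$, and take $A:=\Lambda_{\{\infty\}}$ and $B:=\Lambda^w_{\bC}$. The stalk of $B$ at $\infty$ is zero, so $\Hom_\fI(B,A[k])=0$ for all $k$. In the other direction, Lemma \ref{hom} gives
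\[
\Hom_\fI(A,B[k])=\varinjlim_cH^k_{\{\infty\}}(X;\bC_{\{\Re w>-c\}}).
\]
The complement $Z$ of $\{\Re w>-c\}$ in $X$ is a closed disc with $\infty$ on its boundary, so $R\Gamma_{\{\infty\}}(X;\bC_Z)=0$. Every term of the colimit therefore maps isomorphically to $H^k_{\{\infty\}}(X;\bC_X)$, which is $\bC$ for $k=2$ and zero otherwise. Thus $\chi(A,B)=1$ and $\chi(B,A)=0$.

For $\cD$-modules, by additivity it suffices to consider meromorphic connections $\cN,\cN'$ with poles on a common finite set $D$, and the modules $\delta_x=\bC((z))/\bC[[z]]$ for $x\in D$. Symmetry is clear among the $\delta_x$. Since $z$ is invertible on $\cN_x$, both $R\Hom(\delta_x,\cN)$ and $R\Hom(\cN_x,\bC[[z]])$ vanish. Hence $\chi(\cN,\delta_x)$ is the index of the formal connection $\cN^\vee\otimes\bC((z))$, which is zero by the Levelt--Turrittin theorem. Finally, Deligne's index formula \cite[II.6]{Del} gives
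\[
\chi(\cN,\cN')=\rk\cN\cdot\rk\cN'\cdot\chi(X\setminus D)-\sum_{x\in D}\operatorname{irr}_x(\cN^\vee\otimes\cN').
\]
This is symmetric, because dual connections have the same irregularity.
\end{proof}

\section{From $\Lambda$-modules to enhanced sheaves}
In this section, we embed $D^b_{\tor}(\Lambda_X)$ into the category $E^b(\IC_X)$ of enhanced ind-sheaves. No complex geometry is involved.

\subsection{Enhanced ind-sheaves}
Let $t$ be the coordinate on $\bR$, and let $\potimes$ denote convolution in $t$ with proper supports. Let $\cT(X)\subset D^b(\bC_{X\times\bR})$ be the full subcategory of those $F$ with $\bC_{t>0}\potimes F=0$, that is,
\begin{equation}\label{tam}
R\Gamma_c(\{x\}\times(-\infty,s);F)=0\quad\text{for all }x\in X,\ s\in\bR.
\end{equation}
It is the image of the projector $\bC_{t\geq0}\potimes(-)$. For $F\in D^b(\bC_{X\times\bR})$ we put $F^E:=\bC^E_X\potimes F\in E^b(\IC_X)$, where $\bC^E_X$ is the ind-limit of $\bC_{t\geq c}$ as $c\to\infty$. We write $K_S:=\bC_{S\times\bR}\otimes K$. We need the following facts from \cite[\S4]{DK}.

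\begin{enumerate}
\item[(E1)] The functor $F\mapsto F^E$ commutes with $\potimes$, pull-backs and $(\cdot)_S$. It sends a sheaf lying in $\cT(X)$ to the heart of the standard t-structure. This t-structure is bounded, and $(\cdot)_S$ and restriction to open subsets are t-exact.
\item[(E2)] The functor $F\mapsto F^E$ inverts the morphisms $\bC_{t\geq-c}\potimes F\to F$ for $c\geq 0$. If $F\in\cT(X)$ vanishes outside a compact subset of $X$, the resulting map
\[
\varinjlim_c\Hom(\bC_{t\geq-c}\potimes F,G)\to\Hom(F^E,G^E)
\]
is bijective \cite[Proposition 4.7.9]{DK}.
\item[(E3)] There are complexes of sheaves $\cHom^E(K,K')$ on $X$, compatible with restriction to open subsets, with $H^k(U;\cHom^E(K,K'))=\Hom(K|_U,K'|_U[k])$.
\item[(E4)] If $K$ is $\bR$-constructible and $U$ is open and relatively compact, then $K_U\simeq F^E$ for some $F\in\cT(X)$.
\end{enumerate}
By (E3), the vanishing of $K$ is a local property, and $K_O$ is the coproduct of the $K_{O_k}$ whenever $O=\bigsqcup_k O_k$ is scattered.

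\subsection{Spreading out the grading}
For a graded module $V$, let $\sigma V$ be the sheaf on $X\times\bR$ associated with $U\times(s,s')\mapsto\Gr^{-s'}V(U)$. Its stalks are
\[
(\sigma V)_{(x,t)}=\varinjlim_{a<-t}\Gr^aV_x.
\]
So $\sigma$ is exact and commutes with pull-backs and with $(\cdot)_S$. If $\sigma V=0$, then all $T^c$ with $c>0$ kill $V$. We have
\[
\sigma\Lambda_X=\bC_{t<0},\qquad\sigma(Q_X\la-c\ra)=\bC_{t\geq-c},\qquad\sigma Q^\phi_S=\bC_{\{x\in S,\ t\geq\Re\phi(x)\}}.
\]
The right adjoint $\rho$ of $\sigma$ is given by $(\Gr^a\rho F)(U)=F(U\times(-\infty,-a))$. It has finite cohomological dimension, so $\sigma$ and $R\rho$ are adjoint on bounded derived categories.

\begin{lemma}\label{monoidal}
For $V,W\in D^b(\Mod^0(\Lambda_X))$, there is a natural isomorphism $\sigma(V\star W)\simeq\sigma V\potimes\sigma W$.
\end{lemma}
\begin{proof}
The orientation of $\bR$ gives $\bC_{t<-a}\potimes\bC_{t<-b}\simeq\bC_{t<-a-b}[-1]$, compatibly with changes of $a$ and $b$. Let $V,W$ be modules. Sections of $\Gr^aV$ and $\Gr^bW$ over $U$ define morphisms $\bC_{t<-a}\to\sigma V$ and $\bC_{t<-b}\to\sigma W$ over $U$. By convolution they give a section of $\Gr^{a+b}\rho H^1(\sigma V\potimes\sigma W)$. This pairing is $\Lambda$-bilinear, so we obtain a natural morphism
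\[
\sigma(V\otimes_\Lambda W)\to H^1(\sigma V\potimes\sigma W).
\]
Suppose $V$ and $W$ are direct sums of modules $\Lambda_U\la-a\ra$ with $U$ open. By the first formula, this morphism is then invertible and $\sigma V\potimes\sigma W$ lies in degree $1$. Such sums are flat, and every bounded complex has a left resolution by them. Convolution has cohomological dimension $1$, so on these resolutions it is computed by applying $H^1$ termwise and shifting by $[-1]$.
\end{proof}

\begin{lemma}\label{counit}
For $F\in\cT(X)$, the counit $\sigma R\rho F\to F$ is an isomorphism.
\end{lemma}
\begin{proof}
Fix $s\in\bR$ and put $G:=F_{X\times(-\infty,s)}$. By (\ref{tam}), $R\Gamma_c(\{x\}\times[b,s);F)=0$ for all $b<s$. Proper base change gives $R\Gamma(U\times[b,\infty);G)=0$ for every open $U\subset X$. Letting $b\to-\infty$, we get $R\Gamma(U\times\bR;G)=0$ by the Mittag-Leffler argument \cite[Proposition 2.7.1]{KS}. Hence for $s'>s$ the restriction map
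\[
H^k(U\times(-\infty,s');F)\to H^k(U\times[s,s');F)
\]
is bijective. Its colimit over $U\ni x$ and $s'>s$ is the map induced by the counit on the stalk of $H^k$ at $(x,s)$.
\end{proof}

\subsection{The embedding}
\begin{theorem}\label{embedding}
The formula $\Sigma V:=(\sigma V)^E$ defines a fully faithful t-exact functor
\[
\Sigma\colon D^b_{\tor}(\Lambda_X)\to E^b(\IC_X).
\]
It takes $\star$ to $\potimes$ and commutes with pull-backs and with $(\cdot)_S$. Its essential image contains $E^b_{\bR\text{-}c}(\IC_X)$.
\end{theorem}
\begin{proof}
Let $V,W$ be torsion complexes of graded modules. Lemma \ref{monoidal} and (\ref{triangle}) give
\[
\bC_{t\geq-c}\potimes\sigma V\simeq\sigma(Q_X\la-c\ra\star V)\simeq\sigma(V\la-c\ra),
\]
compatibly with changes of $c$. In particular $\sigma V$ and $\sigma W$ lie in $\cT(X)$. By Lemma \ref{counit} and the triangle identity, $\sigma$ inverts the unit $W\to R\rho\sigma W$. So the cone of the unit is negligible. For a relatively compact open $U$, we combine (E2), the adjunction and Lemma \ref{hom}:
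\begin{equation}\label{key}
\begin{split}
\Hom(\Sigma V_U,\Sigma W)&=\varinjlim_c\Hom(\sigma(V_U\la-c\ra),\sigma W)\\
&=\varinjlim_c\Hom_0(V_U\la-c\ra,R\rho\sigma W)=\Hom_\fI(V_U,W).
\end{split}
\end{equation}
If $V$ is negligible, taking $W=V_U$ gives $\Sigma V_U=0$ for all $U$, so $\Sigma V=0$. Hence $\Sigma$ is defined on $D^b_{\tor}(\Lambda_X)$, and (\ref{key}) is the bijection induced by $\Sigma$. By Lemma \ref{hom} and (E3), it remains a bijection when $U$ is scattered. Full faithfulness now follows from (\ref{two}) and the triangle
\begin{equation}\label{MV}
V_{O\cap O'}\to V_O\oplus V_{O'}\to V\xrightarrow{[1]}.
\end{equation}
The t-exactness and the compatibilities follow from (E1) and Lemma \ref{monoidal}.

Let $K$ be $\bR$-constructible and let $O=\bigsqcup_k O_k$ be scattered. By (E4), $K_{O_k}\simeq F_k^E$ with $F_k\in\cT(X)$. The two lemmas give $F_k\simeq\sigma(Q_X\star R\rho F_k)$. So $K_{O_k}\simeq\Sigma V_k$ for a torsion complex $V_k$, which we may replace by $(V_k)_{O_k}$. By t-exactness we may also truncate every $V_k$ to the degrees in which $K$ lies. Then $V:=\bigoplus_kV_k$ is bounded, and $\Sigma V\simeq K_O$ because both are the coproduct of the $K_{O_k}$. The triangle (\ref{MV}) for $K$ shows that $K$ is in the image.
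\end{proof}

\section{The irregular Riemann--Hilbert correspondence}
In this section, we lift $\Sol^E$ through $\Sigma$ and determine its image.

\subsection{Results on $\cD$-modules}
We write $f^*$ for the derived pull-back without shift, $\int_f$ for the push-forward, and $\bD$ for duality. For $\phi\in\cO(*D)$, put $\cE(\phi):=\cO(*D)e^{-\phi}$. When $D\subset Y$ has normal crossings, $\cA$ is the sheaf on $\widetilde Y$ of holomorphic functions of moderate growth. For a meromorphic connection $\cN$, the sheaf $\cN^\cA:=\cA\otimes_{\varpi^{-1}\cO}\varpi^{-1}\cN$ is a module over $\cD^\cA:=\cA\otimes_{\varpi^{-1}\cO}\varpi^{-1}\cD$.

We use Theorem \ref{DKintro} together with the following complements.

\begin{theorem}[{\cite[\S\S9.2, 9.4, 9.6]{DK}}]\label{DKfacts}
For holonomic complexes, the following hold.
\begin{enumerate}
\item The functor $\Sol^E$ takes $f^*$ to $Ef^{-1}$, $\dotimes_\cO$ to $\potimes$, and $(*D)$ to $(\cdot)_{X\setminus D}$. Moreover $\Sol^E\cE(\phi)\simeq(\bC_{\{x\notin D,\ t\geq\Re\phi(x)\}})^E$.
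\item The shifted functor $\Sol^E[d_X]$ commutes with duality, and takes $\int_f$ to $Ef_*$ for proper $f$.
\item For a meromorphic connection $\cN$ along a normal crossing divisor $D\subset Y$,
\[
\Sol^E\cN\simeq E\varpi_{!!}\big(\Sol^E_{\widetilde Y}(\cN^\cA)_{Y\setminus D}\big).
\]
Here $\Sol^E_{\widetilde Y}=R\cHom_{\cD^\cA}(-,\cO^E_{\widetilde Y})$ is local on $\widetilde Y$ and agrees with $\Sol^E$ on $Y\setminus D$.
\item Put $\Upsilon:=\cHom^E(-,\cO^E_X)$. There is a natural isomorphism $\cM\simeq\Upsilon\Sol^E\cM$, compatible with restriction to open subsets.
\end{enumerate}
\end{theorem}

The good filtrations required in 2 exist by \cite{Mal}. A \emph{good decomposition} of $\cN$ at $y$ is an isomorphism of its formal completion with a sum of terms $\cE(\phi)\otimes(\text{regular})$, where the $\phi$ form a good family. We call them the exponents, and list them with multiplicities.

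\begin{theorem}[\cite{Ked11,Ked21,Moc11}]\label{KM}
Let finitely many meromorphic connections on $(Y,D)$ be given. Over a neighborhood of any compact subset of $Y$, there is a projective modification by a manifold, invertible outside $D$, with the following properties. The inverse image of $D$ has normal crossings, and at every point the pull-back of each connection has a good decomposition after a ramification.
\end{theorem}

\begin{theorem}[{\cite{Moc11}, \cite[Theorems 12.5 and 12.16]{Sab}}]\label{Stokes}
Let $(\phi_i)$ be a good family at $y$, and put $\cL:=\bigoplus_i\cE(\phi_i)^\cA$. Near $\varpi^{-1}(y)$, the following hold.
\begin{enumerate}
\item If $\cN$ has a good decomposition at $y$ with exponents $(\phi_i)$, then $\cN^\cA$ is locally isomorphic to $\cL$.
\item Every $\cD^\cA$-module locally isomorphic to $\cL$ is of the form $\cN^\cA$ for a meromorphic connection $\cN$ near $y$.
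\end{enumerate}
\end{theorem}

Part 2 is usually stated for Stokes-filtered local systems. The two statements agree, since automorphisms of $\cL$ are the same as filtered automorphisms of its local system of flat sections.

\subsection{The solution functor}
By Theorems \ref{DKintro} and \ref{embedding}, we have fully faithful exact functors
\[
\Sol:=\Sigma^{-1}\circ\Sol^E,\qquad\Sol^\Lambda:=\Sol[d_X]\colon D^b_{\hol}(\cD_X)^{\op}\to D^b_{\tor}(\Lambda_X).
\]
By Theorem \ref{DKfacts}.1, $\Sol$ takes $f^*$ to $f^{-1}$, $\dotimes_\cO$ to $\star$, $(*D)$ to $(\cdot)_{X\setminus D}$, and $\cE(\phi)$ to $Q^\phi_{X\setminus D}$. For proper $f\colon Y\to X$, we also have
\begin{equation}\label{push}
\Sol^\Lambda\int_f\cN\simeq Rf_*\Sol^\Lambda\cN.
\end{equation}
Indeed, $Ef_*$ is right adjoint to $Ef^{-1}$, so both sides represent $W\mapsto\Hom_\fI(f^{-1}W,\Sol^\Lambda\cN)$ on $D^b_{\tor}(\Lambda_X)$.

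\begin{lemma}\label{good}
Let $(\phi_i)$ be a good family at a point $y$ of $(Y,D)$.
\begin{enumerate}
\item Suppose $\cN$ has a good decomposition at $y$ with exponents $(\phi_i)$. Then near $y$ the complex $V=\Sol\cN$ lies in degree $0$, satisfies $V=V_{Y\setminus D}$, and $V_{\Omega_\alpha}\cong\bigoplus_iQ^{\phi_i}_{\Omega_\alpha}$ for some sectorial covering.
\item Near $y$, every $V$ with these three properties is $\Sol\cN$ for a meromorphic connection $\cN$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem \ref{DKfacts}.3, an isomorphism $\cN^\cA\cong\cL$ near the closure of $\widetilde\Omega$ induces an isomorphism $(\Sol\cN)_\Omega\cong\bigoplus_iQ^{\phi_i}_\Omega$. So 1 follows from Theorem \ref{Stokes}.1.

Off $D$, the solution $e^{-\phi_i}$ identifies $\cE(\phi_i)$ with $\cO$, and the constant function $1$ identifies $Q^{\phi_i}$ with $Q^0$. Rescale the isomorphisms $\Sol\cE(\phi_i)\cong Q^{\phi_i}_{Y\setminus D}$ so that these identifications correspond. Then an automorphism of $\cL$ that acts on solutions by a matrix $g$ induces the automorphism of $\bigoplus_iQ^{\phi_i}_\Omega$ with matrix $g$. By Lemma \ref{matrix} this can be checked on small balls off $D$, where it just says that $\Sol$ is $\bC$-linear.

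Now let $V$ be as in 2, with transition matrices $g_{\alpha\beta}$. By Lemma \ref{matrix}, $e^{\phi_i-\phi_j}$ is bounded on the set where the entry $Q^{\phi_i}\to Q^{\phi_j}$ is nonzero. So the $g_{\alpha\beta}$ define a cocycle of automorphisms of $\cL$. By Theorem \ref{Stokes}.2, the module glued from it is some $\cN^\cA$. After shrinking the sectors, $\Sol\cN$ and $V$ have the same transition matrices. Near $y$, both are then the cokernel of the same morphism $\bigoplus_{\alpha,\beta,i}Q^{\phi_i}_{\Omega_\alpha\cap\Omega_\beta}\to\bigoplus_{\alpha,i}Q^{\phi_i}_{\Omega_\alpha}$.
\end{proof}

\begin{proposition}\label{constructible}
Let $\cM\in D^b_{\hol}(\cD_X)$. There is a stratification such that for every stratum $i_S\colon S\to X$ and every $j$, the module $H^{-j}(i_S^*\cM)$ is a flat bundle and $H^j(\Sol\cM)_S$ is an irregular $Q$-local system of the same rank. In particular $\Sol\cM\in D^b_{ic}(Q_X)$.
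\end{proposition}
\begin{proof}
Let $Z\subset X$ be a closed analytic subset of dimension $k$. The complex $R\Gamma_{[Z]}\cM$ is holonomic \cite{Kas78}. Remove from $Z$ its singular locus, its components of dimension $<k$, and those projections of components of the characteristic variety of $R\Gamma_{[Z]}\cM$ that have dimension $<k$. The removed set is closed analytic of dimension $<k$. On the rest of $Z$, the cohomologies of the pull-back of $\cM$ are flat bundles, by Kashiwara's equivalence. Start with $Z=X$, iterate, and refine the result to a stratification.

Let $S$ be a stratum. Near any point of $\overline S$, Hironaka's theorem provides a local modification $f\colon Y\to U$. Put $\cN:=(f^*\cM)(*D)$. Its cohomologies are holonomic, localized along $D$, and flat bundles off $D$, so they are meromorphic connections. By Theorem \ref{KM}, after shrinking $U$ and modifying $Y$, they have good decompositions everywhere up to ramification. By Lemma \ref{good}.1, each $\Sol H^k(\cN)$ is a good irregular $Q$-local system in degree $0$. Hence
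\[
f^{-1}\big(H^j(\Sol\cM)_S\big)\cong H^j(\Sol\cN)\cong\Sol H^{-j}(\cN),
\]
which is good and has the stated rank.
\end{proof}

\subsection{Essential surjectivity}
\begin{lemma}\label{local}
Let $V\in\ModI(\Lambda_X)$ be torsion. Suppose $X$ is covered by open sets $U$ with $V|_U\simeq\Sol\cM_U$, where the holonomic complexes $\cM_U$ lie in a fixed finite range of degrees. Then $V\simeq\Sol\cM$ for some $\cM\in D^b_{\hol}(\cD_X)$.
\end{lemma}
\begin{proof}
Put $K:=\Sigma V$ and $\cM:=\Upsilon K$. By Theorem \ref{DKfacts}.4, an isomorphism $K|_U\simeq\Sol^E\cM_U$ induces $\cM|_U\simeq\cM_U$. So $\cM$ is bounded and holonomic, and we get an isomorphism $\theta_U\colon K|_U\to(\Sol^E\cM)|_U$. By full faithfulness, any two choices over the same open set differ by an isomorphism of $\cD$-module complexes. By naturality they give the same $\theta_U$. Hence the $\theta_U$ agree on overlaps.

Locally, $\cHom^E(K,\Sol^E\cM)$ is isomorphic to $\cHom^E(K,K)$. It has no negative cohomology, because $K$ is in the heart. By (E3), the $\theta_U$ glue to an isomorphism.
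\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.1 and \ref{main}.3]
The essential image of $\Sol$ is a full triangulated subcategory, and it lies in $D^b_{ic}(Q_X)$ by Proposition \ref{constructible}. For part 1, it remains to show that it contains every irregular $Q$-constructible sheaf.

First let $V$ be a good irregular $Q$-local system on $(Y,D)$. Near any point, Lemma \ref{good}.2 gives $r^{-1}V\cong\Sol\cN'$ for a ramification $r$. By (\ref{push}), $r_*r^{-1}V\cong\Sol\int_r\cN'$, and $\int_r\cN'$ is a single holonomic module since $r$ is finite. The trace makes $V$ a direct summand of $r_*r^{-1}V$. The projector comes from an idempotent of $\int_r\cN'$, whose image is sent to $V$ by $\Sol$. By Lemma \ref{local}, $V\cong\Sol\cN$ for a holonomic module $\cN$ on all of $Y$.

Next let $V$ be irregular $Q$-constructible on $X$. For a stratum $S$, take a local modification $f\colon Y\to U$ such that $f^{-1}V_S$ is good, and write $f^{-1}V_S\cong\Sol\cN$. Proper base change and (\ref{push}) give
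\[
V_S|_U\simeq Rf_*f^{-1}V_S\simeq\Big(\Sol\int_f\cN\Big)[d_X-d_Y].
\]
Near any point, $V$ is an iterated extension of finitely many $V_S$. So locally $V\simeq\Sol\cM_U$, with $\cM_U$ in a range of degrees depending only on $d_X$. Lemma \ref{local} finishes the proof of part 1.

Since $D^b_{ic}(Q_X)$ is now known to be triangulated, part 3 follows from (\ref{quotient}) and Lemma \ref{compare}.
\end{proof}

\subsection{Functors}
For torsion complexes $V,W$, we let $\cHom^\star(V,W)$ be the object of $D^b_{\tor}(\Lambda_X)$ representing $P\mapsto\Hom_\fI(P\star V,W)$, when it exists. We put $\bD V:=\cHom^\star(V,Q_X[2d_X])$.

\begin{proof}[Proof of Theorem \ref{main}.2]
The formulas of Section 5.2 show that $\star$, $f^{-1}$ and proper $Rf_*$ preserve $D^b_{ic}(Q)$. The object $\Sigma Q_X[2d_X]=\bC^E_X[2d_X]$ is the enhanced dualizing complex. So Theorems \ref{embedding} and \ref{DKfacts}.2 give
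\[
\Hom_\fI(P\star\Sol^\Lambda\cM,Q_X[2d_X])\cong\Hom_\fI(P,\Sol^\Lambda\bD\cM)
\]
for all torsion $P$. In other words,
\begin{equation}\label{dual}
\bD\Sol^\Lambda\cM\simeq\Sol^\Lambda\bD\cM.
\end{equation}
Thus $\bD$ is an involution of $D^b_{ic}(Q_X)$. It follows that $\cHom^\star(V,W)$ exists and equals $\bD(V\star\bD W)$. Finally $f^!:=\bD f^{-1}\bD$ preserves $D^b_{ic}(Q)$ as well.
\end{proof}

\begin{remark}
These operations correspond to the ones over $\Lambda$. For torsion $P$, the triangle (\ref{triangle}) gives $\Hom_\fI(P,Q\dotimes_\Lambda W)=\Hom_\fI(P,W[1])$. Hence $Q\dotimes_\Lambda(-)$ takes $\dotimes_\Lambda$ to $\star$ and $R\cHom$ to $\cHom^\star$. In particular it takes the Verdier dual of \cite{Kuw} to $\bD$.
\end{remark}

\section{Irregular perverse sheaves}
In this section, we translate the conditions (\ref{perv}) into conditions on $\cD$-modules. The following criterion is standard.

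\begin{lemma}\label{depth}
Let $\cM\in D^b_{\hol}(\cD_X)$, and fix a stratification of $X$. Then $\cM$ lies in degrees $\geq0$ if and only if $i_S^*\cM[d_S-d_X]$ does for every stratum $S$.
\end{lemma}
\begin{proof}
We may assume $\cM\neq0$. Let $m$ be the lowest degree with $H^m(\cM)\neq0$. Locally along $S$, the Koszul resolution identifies $i_S^*\cM[d_S-d_X]$ with $R\cHom_{\cO_X}(\cO_S,\cM)$. This complex lies in degrees $\geq m$, and its $H^m$ consists of the sections of $H^m(\cM)$ killed by the ideal of $S$.

Choose $S$ of maximal dimension among the strata that meet $\supp H^m(\cM)$. Near a point of the intersection, this support is contained in $S$. By the Nullstellensatz, some nonzero section is killed by the ideal of $S$. So the degree $m$ is attained for this stratum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainperv}]
Take a stratification for $\cM$ as in Proposition \ref{constructible}. The rank of $H^j(\Sol^\Lambda\cM)$ on $S$ is the rank of $H^{-j-d_X}(i_S^*\cM)$. The first condition in (\ref{perv}) says that this rank vanishes for $j>-d_S$. Equivalently, $i_S^*\cM[d_S-d_X]$ lies in degrees $\geq0$ for all $S$. By Lemma \ref{depth},
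\[
\Sol^\Lambda\cM\in\pD^{\leq0}_{ic}\iff\cM\in D^{\geq0}_{\hol}(\cD_X).
\]
Duality is exact on holonomic modules, so (\ref{dual}) turns this into
\[
\Sol^\Lambda\cM\in\pD^{\geq0}_{ic}\iff\cM\in D^{\leq0}_{\hol}(\cD_X).
\]
Hence $(\pD^{\leq0}_{ic},\pD^{\geq0}_{ic})$ is the image of the standard t-structure under the anti-equivalence $\Sol^\Lambda$. It is therefore a t-structure, and its heart is the image of the holonomic modules.
\end{proof}

\end{document}
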